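\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sol}{\mathbb{S}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[Spacings of dilated integer sequences mod one]{A dichotomy for the
spacings of dilated integer sequences modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnick and Sarnak conjectured that the spacings of $(\alpha n^d)$ mod $1$ are
Poissonian for typical $\alpha$. For a class of integer sequences that includes
all polynomials, we prove that Poisson statistics of all orders, in measure, are
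equivalent to a crude non-concentration estimate. In particular, upper bounds
for the correlations that save any power of the mesh force the exponential
spacing law. We deduce unconditionally that the Poisson property passes to
finite unions and to subsets of positive proportion. We do not establish the
estimate for $n^d$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Weyl, if $(a_n)$ is a sequence of distinct integers then
$(\alpha a_n)$ is uniformly distributed modulo one for almost all $\alpha$. At
the scale of the mean gap much less is known. The first $N$ points cut the
circle into $N$ arcs; let $\delta_1^N,\dots,\delta_N^N$ be their lengths,
multiplied by $N$. The \emph{nearest-neighbour spacing distribution} is
Poissonian if for all $s>0$
\begin{equation}\label{eq:gaps}
\frac1N\#\{n\le N:\ \delta_n^N>s\}\longrightarrow e^{-s},
\end{equation}
as happens for independent random points. The usual way to prove
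\eqref{eq:gaps} is to show that, for every $k\ge2$, the \emph{$k$-level
correlation}
\[
R_k(f,(\alpha a_n),N):=\frac1N\sum_{m\in\Z^{k-1}}
\sum_{\substack{n_1,\dots,n_k\le N\\ \text{distinct}}}
f\Bigl(N\bigl(\alpha(a_{n_1}-a_{n_2},\dots,a_{n_{k-1}}-a_{n_k})-m\bigr)\Bigr)
\]
tends to $\int f$.

For lacunary sequences and almost all $\alpha$, this was done by Rudnick and
Zaharescu \cite{RZ} in the integer case and by Chaubey and Yesha \cite{CY} in
the real case. The central open problem is the conjecture of Rudnick and Sarnak
\cite{RS} that \eqref{eq:gaps} holds for $(\alpha n^d)$, $d\ge2$, unless
$\alpha$ is too well approximable by rationals. They proved that the pair
correlation is almost surely Poissonian. For $d=2$, Hille \cite{H} recently
obtained this for every irrational $\alpha$ of irrationality exponent less than
$3$; see also \cite{RSZ,TW} for higher correlations. Lutsko, Rome and Technau
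\cite{LRT} treated the $k$-level correlation for almost all $\alpha$ when
$d>(2k)^{4k}$. To reach \eqref{eq:gaps} for a fixed $d$ along these lines, one
would need infinitely many asymptotic formulae.

Our goal is to show that no asymptotic formula is needed. For a finite set
$A\subset\Z$ and $\alpha,x\in\R/\Z$, consider the configuration
\[
\xi_A(\alpha,x):=\bigl\{|A|(\alpha a+x+m):\ a\in A,\ m\in\Z\bigr\}\subset\R,
\]
with multiplicities. Let $(A_N)$ be finite sets of integers with
$|A_N|\to\infty$; the main example is $A_N=\{a_1,\dots,a_N\}$. We call $(A_N)$
\emph{Poissonian} if, for uniformly random $(\alpha,x)$, the process
$\xi_{A_N}$ converges in law to the Poisson process of intensity one. Then
\eqref{eq:gaps} holds in measure as a function of $\alpha$
(Lemma~\ref{lem:gaps}), and so for almost all $\alpha$ along a subsequence.

We call $(A_N)$ \emph{spread} if no weak limit of the distributions of
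$a/M_N$, $a\in A_N$, has an atom, where $M_N:=\max_{a\in A_N}|a|$. The values
of a non-constant integer polynomial are spread, and so are the primes. Finally,
a configuration \emph{realizes} a tuple of intervals $(I_1,\dots,I_k)$ if one
can select $k$ of its points, without repetition, so that the $j$-th lies in
$I_j$.

\begin{thm}\label{thm:main}
Let $(A_N)$ be spread. The following are equivalent.
\begin{enumerate}
\item[(i)] $(A_N)$ is Poissonian.
\item[(ii)] There is a set $E\subseteq\R/\Z$ of positive measure with the
following property. For every $\epsilon>0$ there are $\delta>0$ and $k_0$ such
that, for all $k\ge k_0$ and all intervals $I_1,\dots,I_k$ of length $\delta$,
\[
\limsup_{N\to\infty}\operatorname{meas}\bigl\{(\alpha,x)\in E\times\R/\Z:\
\xi_{A_N}(\alpha,x)\text{ realizes }(I_1,\dots,I_k)\bigr\}\le\epsilon^k .
\]
\end{enumerate}
\end{thm}

So there are only two possibilities. Either the local statistics are exactly
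Poisson, or there is a fixed $c>0$ such that, however fine the mesh $\delta$,
some arbitrarily long patterns of $k$ points occur with frequency at least
$c^k$. The second case occurs for $a_n=n$, by the three gap theorem. For the
Rudnick--Sarnak problem we obtain the following.

\begin{cor}\label{cor:RS}
Let $d\ge2$. Suppose that for each $\alpha$ in some set of positive measure
there are $C,\gamma>0$ such that
\[
\limsup_{N\to\infty}R_k(\mathbf 1_Q,(\alpha n^d),N)\le(C\delta^\gamma)^{k-1}
\]
for all $k\ge2$ and all axis-parallel cubes $Q\subset\R^{k-1}$ of side
$\delta\le1$. Then \eqref{eq:gaps} holds for $(\alpha n^d)$, in measure on the
whole circle.
\end{cor}

The expected values are $C=\gamma=1$. Theorem~\ref{thm:main} also has
unconditional consequences.

\begin{thm}\label{thm:union}
Let $(A_N)$ be spread, and let $A_N=A_N^1\cup\dots\cup A_N^r$, with $r$ fixed
and $|A_N^i|\gg|A_N|$. Then $(A_N)$ is Poissonian if and only if every
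$(A_N^i)$ is.
\end{thm}

The pieces are arbitrary, and nothing is assumed about their joint statistics.
For instance, it is enough to study $n^d$ on a single thin part of its range.

\begin{cor}\label{cor:local}
Let $d\ge2$. If the sets
$B_N=\{n^d:\ N<n\le(1+\theta)N,\ n\equiv1\bmod q\}$ are Poissonian for one
$\theta>0$ and one $q\ge1$, then so are the sets $\{n^d:1\le n\le N\}$.
\end{cor}

We stress that we do not verify (ii) for $n^d$, so the conjecture remains open,
and that our conclusions hold in measure rather than almost everywhere.
Theorem~\ref{thm:main} relates to the conjecture somewhat as Rudolph's positive
entropy theorem \cite{Ru} relates to Furstenberg's conjecture, or as
Frantzikinakis's theorem \cite{F} relates to Chowla's.

\subsection{Outline of the proof}
In Section~\ref{sec:dilation} we lift the configurations to the adeles, where
their law is invariant under all rational dilations. Multiplication by $\Q^*$
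is ergodic on the adeles. From this we show that each point of a limit process
either belongs to a Poisson component, or lies in a countable set determined by
a random half of the other points.

In Section~\ref{sec:counting} we vary $\alpha$ slightly, so that the points move
along lines. A point of the second kind is then predicted many times over, and
a sparse sample suffices to locate it. This confines such points to few
patterns, which contradicts (ii). The theorems follow in
Section~\ref{sec:proof}.

The use of conditional intensities for stationary line processes goes back to
Papangelou \cite{P}, and Kallenberg \cite{K} showed that lattices obstruct it
in general. The ergodicity statement, Lemma~\ref{lem:ergodic}, is known from
the theory of the Bost--Connes system \cite{BC,N}; we include a proof based on
Elliott's dual form of the Tur\'an--Kubilius inequality. The sampling step is
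in the spirit of the container method \cite{BMS,ST} and of \cite{CD}.

\subsection{Notation}
We write $\A=\R\times\A_f$ for the adeles, $y=(y_\infty,y_f)$ for their
elements, and $\Sol=\A/\Q$. A real number $v$ is identified with $(v,0)$. The
Haar measure $dy$ gives $[0,1)\times\Zh$ mass one, and it is invariant under
multiplication by $\Q^*$. Configurations are identified with counting measures
and carry the vague topology. We use the notations $O$ and $\ll$
interchangeably.

\section{A dilation argument}\label{sec:dilation}

Let $(A_N)$ be spread, and let $(\alpha,x)$ be Haar distributed on $\Sol^2$.
Put $D_Ny=(|A_N|y_\infty,y_f)$ and
\[
\Xi_N:=\bigl\{\bigl(a/M_N,\ D_N(\alpha a+x+r)\bigr):\ a\in A_N,\ r\in\Q\bigr\}
\subset X:=[-1,1]\times\A .
\]
We call $t$ the \emph{slope} of the point $(t,y)$. The \emph{shadow}
$\bar\Theta$ of a configuration $\Theta$ on $X$ consists of the coordinates
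$y_\infty$ of its points with $y_f\in\Zh$. It depends continuously on $\Theta$.
Since $\A/(\Q+\Zh)=\R/\Z$, the shadow of $\Xi_N$ is $\xi_{A_N}$.

The intensity measure of $\Xi_N$ is $\nu_N\otimes dy$, where $\nu_N$ is the
distribution of $a/M_N$. Hence every subsequence has a further subsequence
along which $\nu_N\to\nu$ and $(\alpha,\Xi_N)\to(\alpha,\Xi)$ in law. We fix
such a limit. By assumption $\nu$ has no atoms.

Colour the points of $\Xi$ blue or red by independent fair coins. Let $\eta$ be
the blue part and $\zeta$ the red part, and let
\[
\Lambda=\Lambda(\eta):=\E[\zeta\mid\eta],
\]
a random measure on $X$. We call $z\in\Xi$ \emph{rigid} if it is an atom of
$\Lambda(\eta\setminus\{z\})$, and \emph{free} otherwise. This does not depend
on the colour of $z$. By taking $z$ red, we see that it is almost surely
independent of the chosen version of $\Lambda$. Superscripts $\mathrm r$ and
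$\mathrm f$ denote rigid and free parts.

The aim of this section is the following proposition.

\begin{prop}\label{prop:structure}
\begin{enumerate}
\item[(a)] There is a random variable $c\ge0$ such that, given $c$, the shadow
of $\Xi^{\mathrm f}$ is a Poisson process of intensity $c$, independent of
$\Xi^{\mathrm r}$.
\item[(b)] If almost surely there are no rigid points, then $\bar\Xi$ is the
Poisson process of intensity one.
\item[(c)] The conditional intensity of the rigid points given $\alpha$ is
almost surely constant.
\end{enumerate}
\end{prop}

We start with the symmetries of the limit. For $u\in\R$ and $v\in\A$ put
\[
S_{u,v}(t,y):=(t,\ y+ut+v),
\]
and let $q\in\Q^*$ act by $q(t,y)=(t,qy)$.

\begin{lem}\label{lem:basic}
The law of $(\alpha,\Xi)$ is invariant under
$(\alpha,\Xi)\mapsto(q\alpha,q\Xi)$ and under
$(\alpha,\Xi)\mapsto(\alpha,S_{u,v}\Xi)$. Given $\alpha$, the intensity measure
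of $\Xi$ is $\lambda:=\nu\otimes dy$. The second factorial moment measure of
$\Xi$ is at most $\lambda\otimes\lambda$. In particular, almost surely no two
points have the same slope.
\end{lem}

\begin{proof}
The maps $(\alpha,x)\mapsto(q\alpha,qx)$ and
\[
(\alpha,x)\mapsto\Bigl(\alpha+\frac{u}{|A_N|M_N},\ x+D_N^{-1}v\Bigr)
\]
preserve Haar measure. They transform $\Xi_N$ into $q\Xi_N$ and
$S_{u,v}\Xi_N$ respectively, and the second moves $\alpha$ by $o(1)$.

For $N$ large, each $a\in A_N$ contributes at most one point to a given compact
set. For $a\ne a'$, the variables $\alpha a+x$ and $\alpha a'+x$ are
independent and uniform on $\Sol$, since $\mathrm{GL}_2(\Q)$ acts on $\Sol^2$
by automorphisms. This gives the second moment bound for $\Xi_N$, which passes
to the limit by Fatou's lemma. It also makes the counts uniformly integrable,
so the conditional intensities $\nu_N\otimes dy$ converge to that of $\Xi$.
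\end{proof}

\begin{lem}\label{lem:ergodic}
Every $\Q^*$-invariant function $g\in L^\infty(\A)$ is constant.
\end{lem}

\begin{proof}
Multiplicative convolution in the real coordinate $s$ preserves invariance, so
we may assume that $g$ is uniformly continuous in $\log|s|$. Fix $M\ge1$, and
let $g_M(s,r)$ be the mean of $g(s,\cdot)$ on $r+M\Zh$. For a prime $p\nmid M$,
the mean on the subset where $p\mid y_f$ equals $g_M(s/p,\bar pr)$, where
$p\bar p\equiv1\bmod M$. The functions
$(p\mathbf 1_{p\mid y_f}-1)/\sqrt{p-1}$ are orthonormal on $r+M\Zh$, so by
Bessel's inequality
\begin{equation}\label{eq:elliott}
\sum_{p\nmid M}\frac1p\,|g_M(s/p,\bar pr)-g_M(s,r)|^2\le\|g\|_\infty^2 .
\end{equation}

Let $s,s'$ have the same sign, let $w$ be a unit modulo $M$, and let
$\epsilon>0$. By the prime number theorem in progressions, each of the sets
\[
\{p\equiv1\ (M):\ |\log p-j|<\epsilon\},\qquad
\{p'\equiv w\ (M):\ |\log p'-j-\log(s'/s)|<\epsilon\}
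\]
has sum of reciprocals $\gg1/j$ for large integers $j$. Apply
\eqref{eq:elliott} at $(s,r)$ and at $(s',wr)$. Since $\sum1/j$ diverges, for
some $j$ these sets contain primes $p,p'$ with
\[
|g_M(s/p,r)-g_M(s,r)|<\epsilon,\qquad|g_M(s'/p',r)-g_M(s',wr)|<\epsilon .
\]
The logarithms of $|s|/p$ and $|s'|/p'$ differ by less than $2\epsilon$.
Letting $\epsilon\to0$ gives $g_M(s,r)=g_M(s',wr)$.

Thus on $\R_{>0}\times\Zh$ the function $g$ depends only on the valuations of
$y_f$. These are independent random variables, and by invariance $g$ is
unaffected when finitely many of them are changed. Kolmogorov's zero--one law
shows that $g$ is constant on $\R_{>0}\times\Zh$. The rational dilates of this
set cover almost all of $\A$.
\end{proof}

The next lemma is the key point: a prediction that respects the symmetries is
either trivial or has atoms.

\begin{lem}\label{lem:white}
Let $\Theta$ be a point process on $\A$ whose second factorial moment measure
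is at most $dy\,dy'$. Let $\Gamma$ be a conditional expectation of $\Theta$.
Suppose that the laws of $\Theta$ and $\Gamma$ are invariant under all maps
$y\mapsto qy+v$ with $q\in\Q^*$, $v\in\A$. If $\Gamma$ almost surely has no
atoms, then it is a random multiple of $dy$.
\end{lem}

\begin{proof}
The second factorial moment measure of $\Theta$ has a bounded density
$g(y-y')$, and $g$ is constant by Lemma~\ref{lem:ergodic}. So for bounded,
compactly supported $f$ with $\int f=0$ we have
\[
\E|\Gamma(f)|^2\le\E|\Theta(f)|^2\ll\|f\|_2^2 .
\]
Such $f$ are dense in $L^2(\A)$. Hence $\E|\Gamma(f)|^2$ extends to a bounded
translation invariant form, which equals $\int m|\hat f|^2$ for some
$m\in L^\infty(\A)$; here we identify $\A$ with its dual. Invariance under
dilations and Lemma~\ref{lem:ergodic} show that $m$ is a constant.

Partition $[0,1)\times\Zh$ into small cells, and split each cell into two parts
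$B_j^\pm$ of equal measure. Then
\[
m=\E\sum_j\bigl(\Gamma(B_j^+)-\Gamma(B_j^-)\bigr)^2 .
\]
The sum is at most $\Gamma([0,1)\times\Zh)^2$, which is integrable. It tends to
zero as the cells shrink, because $\Gamma$ has no atoms. So $m=0$, and
$\Gamma(f)=0$ almost surely whenever $\int f=0$.
\end{proof}

\begin{lem}\label{lem:colour}
Almost surely, the set of rigid points does not depend on the colouring.
\end{lem}

\begin{proof}
Work under the Palm measure for translations by $\A$, so that there is a
distinguished point $z=(t,0)$. Let $\chi$ be the indicator that $z$ is rigid.
By Lemma~\ref{lem:basic}, the Palm measure is invariant under the shear
$T_u:=S_{u,-ut}$, which fixes $z$. The function $\chi$ is invariant too, because
$\Lambda$ is equivariant.

Choose $\chi_0$ with $0\le\chi_0\le1$ and $\|\chi-\chi_0\|_2<\epsilon$, depending
only on $t$ and on the coloured points other than $z$ in a compact set $K$. All
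other points have slope different from $t$. Hence, with probability tending to
one as $u\to\infty$, none of them lies in $K$ both before and after applying
$T_u$. On that event $\chi_0$ and $\chi_0\circ T_u$ are conditionally
independent given the uncoloured configuration. Therefore
\[
\E\operatorname{Var}(\chi\mid\Xi)
=\E\operatorname{Cov}(\chi,\chi\circ T_u\mid\Xi)\ll\epsilon+o(1),
\]
and the left side vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
A red point is free exactly when it is not an atom of $\Lambda$. Hence
$\E[\zeta^{\mathrm f}\mid\eta]$ is the non-atomic part $\Lambda^{\mathrm c}$ of
$\Lambda$. Let $\Gamma$ be its projection to $\A$.

We claim that $\Gamma$ has no atoms. Two distinct sets of the form
$\{(t,y):y+ut=v\}$ meet in at most one point, so $\Lambda^{\mathrm c}$ charges
at most countably many of them. By Fubini's theorem there is a $u$ for which
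almost surely none is charged. By shear invariance this holds for $u=0$, which
is the claim.

Lemma~\ref{lem:white} now shows that $\Gamma$ is a multiple of $dy$. Let $c$ be
the asymptotic density of the shadow of $\Xi^{\mathrm f}$. It exists almost
surely and in $L^2$ by the ergodic theorem. The shadows of $\eta^{\mathrm f}$
and $\zeta^{\mathrm f}$ both have density $c/2$. By definition
$\eta^{\mathrm f}$ and $\eta^{\mathrm r}$ are functions of $\eta$, and hence so
is $c$. It follows that $\Gamma=\frac c2\,dy$.

Forget the slopes of the free points, and let $H\ge0$ be measurable. Changing
the colour of one point and using Lemma~\ref{lem:colour}, we get
\begin{align*}
\E\sum_{y\in\eta^{\mathrm f}}
H(y,\eta^{\mathrm f}\setminus\{y\},\eta^{\mathrm r},c)
&=\E\sum_{y\in\zeta^{\mathrm f}}H(y,\eta^{\mathrm f},\eta^{\mathrm r},c)\\
&=\E\,\frac c2\int H(y,\eta^{\mathrm f},\eta^{\mathrm r},c)\,dy .
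\end{align*}
This is Mecke's equation, which characterizes the Poisson process
\cite[Theorem 4.1]{LP}. So, given $(\eta^{\mathrm r},c)$, the process
$\eta^{\mathrm f}$ is Poisson on $\A$ with intensity $c/2$.

Consequently, for compactly supported $g:\A\to[0,1]$ and $g':X\to[0,1]$,
\[
\E\Bigl[\prod_{\Xi^{\mathrm f}}(1-wg)\prod_{\Xi^{\mathrm r}}(1-wg')\Bigm|c\Bigr]
=e^{-cw\int g}\ \E\Bigl[\prod_{\Xi^{\mathrm r}}(1-wg')\Bigm|c\Bigr]
\]
for $0\le w\le1/2$. Both sides are analytic in the disc $|w-1|<1$, so the
identity holds at $w=1$. This proves (a).

If there are no rigid points, Lemma~\ref{lem:basic} gives $\E c=1$ and
$\E c^2\le1$. Hence $c=1$, which proves (b).

Given $\alpha$, the projection of $\Xi^{\mathrm r}$ to $\A$ has intensity
measure $\varrho(\alpha)\,dy$ for some $\varrho(\alpha)\le1$. By
Lemma~\ref{lem:basic}, $\varrho(2\alpha)=\varrho(\alpha)$. Doubling is ergodic
on $\Sol$, as it has no finite orbit on $\Q\setminus\{0\}$. This proves (c).
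\end{proof}

\section{A counting argument}\label{sec:counting}

Call a stationary point process on $\R$ \emph{non-concentrated} if for every
$\epsilon>0$ there are $\delta>0$ and $k_0$ such that it realizes any given
tuple of $k\ge k_0$ intervals of length $\delta$ with probability at most
$\epsilon^k$. Any smaller $\delta$ then works as well.

In this section $E\subseteq\Sol$ is a set of measure $|E|>0$, and \emph{all
probabilities and expectations are conditional on $\alpha\in E$}. The measure
$\Lambda$ and the notion of rigidity remain those of
Section~\ref{sec:dilation}. We shall prove the following.

\begin{prop}\label{prop:count}
Let $\Xi'\subseteq\Xi$ be a random subset such that the law of $(\Xi,\Xi')$ is
invariant under all $S_{u,v}$. Suppose that $\bar\Xi([0,1])$ has a finite
exponential moment and that $\xi':=\overline{\Xi'}$ is non-concentrated. Then
almost surely $\Xi'$ contains no rigid point.
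\end{prop}

Assume, for a contradiction, that $\Xi'$ contains rigid points with positive
probability. By translation invariance and H\"older's inequality, $\Xi(K)$ has
a finite exponential moment for every compact $K\subset X$.

A \emph{test function} on $X^j$ is a compactly supported function that is smooth
in the real coordinates and, for some $M$, invariant under $M\Zh$ in each finite
coordinate. A \emph{polynomial} is a functional
\begin{equation}\label{eq:poly}
F(\eta)=\sum_{j=0}^k\ \sum_{\substack{z_1,\dots,z_j\in\eta\\ \text{distinct}}}
\phi_j(z_1,\dots,z_j)
\end{equation}
with $k\ge1$ and real test functions $\phi_j$. Fix a real smooth function $\psi$
supported in $[-1,1]$, with $\int\psi=0$ and $\int\psi^2=1$. For $0<\delta\le1$
put
\[
Y_\delta(\Theta):=\sum_{s\in\bar\Theta}\psi(s/\delta).
\]

It is convenient to colour by slope. Divide $[-1,1]$ into $m$ equal intervals
and colour them blue or red by independent fair coins. Let $\eta_*$ consist of
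the points of $\Xi$ with slope in a blue interval. Given $\rho>0$, let $T$ be
the set of slopes at distance at least $\rho$ from all blue intervals, and let
$\zeta_*$ consist of the points of $\Xi'$ with slope in $T$. The law of
$(\eta_*,\zeta_*)$ is invariant under all $S_{u,v}$.

\begin{lem}\label{lem:predictor}
There are $b,K_0>0$ such that for every sufficiently small $\delta$ one can
choose $m$, $\rho$ and a polynomial $F$ with
\[
\E\,F(\eta_*)Y_\delta(\zeta_*)>\tfrac12b\delta,\qquad
\E\,F(\eta_*)^2<K_0\delta .
\]
\end{lem}

\begin{proof}
Begin with the independent colouring of the points, and put
$\zeta'=\zeta\cap\Xi'$. Let $Z\subset\R$ be the set of real coordinates of those
atoms of $\Lambda$ that have mass at least $\kappa$ and finite coordinate in
$\Zh$. It is a function of $\eta$, and it is jointly stationary with
$\overline{\zeta'}$. Its counts are square integrable, since they are bounded by
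$\kappa^{-1}$ times values of $\Lambda$. By our assumption, for $\kappa$ small
enough the common points of $Z$ and $\overline{\zeta'}$ have intensity $b>0$.

Put $G=\sum_{s\in Z}\psi(s/\delta)$ and $\Psi(s)=\int\psi(v)\psi(v+s)\,dv$. Let
$\omega$ be the reduced cross moment measure of $Z$ and $\overline{\zeta'}$. It
is locally finite and $\omega(\{0\})=b$. So, as $\delta\to0$,
\[
\E\,G\,Y_\delta(\zeta')=\delta\int\Psi(s/\delta)\,d\omega(s)=(b+o(1))\delta .
\]
In the same way $\E G^2<K_0\delta$, with $K_0$ independent of $\delta$.

Fix a small $\delta$. Polynomials in a random vector with a finite exponential
moment are dense in $L^2$ of its law. Hence the polynomials \eqref{eq:poly} are
dense among the square integrable functions of $\eta$. Approximating $G$, we
obtain $F$ for which both inequalities hold with $(\eta,\zeta')$ in place of
$(\eta_*,\zeta_*)$.

Both expectations involve only the finitely many points of $\Xi$ in a compact
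set $K$. Their slopes are almost surely distinct and irrational. So for large
$m$ they lie in the interiors of distinct intervals and are coloured
independently. The integrands are bounded by a polynomial in $\Xi(K)$. Let
$\rho\to0$ and then $m\to\infty$; dominated convergence gives the result.
\end{proof}

Fix $\delta,m,\rho,F$ as in Lemma~\ref{lem:predictor}. Let $L\to\infty$ through
multiples of $\delta$, and divide $[0,L)$ into \emph{cells} $I$ of length
$\delta$. We average the prediction $F$ along lines, by setting
\begin{equation}\label{eq:Phi}
f(u,v):=F(S_{u,-v}\eta_*),\qquad
\Phi(t,s):=\frac1{L\delta}\int_0^L\!\!\int_\R f(u,v)\,
\psi\Bigl(\frac{s+ut-v}\delta\Bigr)dv\,du .
\end{equation}
For $|t|\le1$ and $0\le s\le L$, only the values of $f$ on the box
$\mathcal B=[0,L]\times[-3L,3L]$ occur. Put
\[
\Phi_I:=\sup_{t\in T,\ s\in I}|\Phi(t,s)|,
\]
with $\Phi_I=0$ if $T$ is empty.

\begin{lem}\label{lem:bessel}
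There is a constant $K_1$, independent of $\delta$ and $L$, such that
\[
\E\sum_I\xi'(I)\Phi_I\ge\tfrac12bL,\qquad\E\sum_I\Phi_I^2\le K_1L .
\]
\end{lem}

\begin{proof}
Fix $u$. Define a signed measure on $\R^2$ by
\[
\mu(J\times J')=\E\sum_{\substack{(t,y)\in\zeta_*\\ y_\infty\in J,\ y_f\in\Zh}}
\int_{J'}f(u,v)\,\psi\Bigl(\frac{y_\infty+ut-v}\delta\Bigr)dv .
\]
It is invariant under diagonal translations, and it is supported within bounded
distance of the diagonal. Therefore
\[
\mu([0,L)\times\R)=\mu(\R\times[0,L))=L\,\E\,F(\eta_*)Y_\delta(\zeta_*),
\]
where the last step uses invariance under $S_{u,-v}$. Integrate over
$u\in[0,L]$ and divide by $L\delta$. The expected sum of $\Phi(t,y_\infty)$ over
the points of $\zeta_*$ with $y\in[0,L)\times\Zh$ is then at least $bL/2$. This
implies the first inequality.

For the second, replace $f$ by $f_0=f\mathbf 1_{\mathcal B}$ in \eqref{eq:Phi}.
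The Fourier transform of $\Phi(t,\cdot)$ at $h$ is then
$L^{-1}\hat\psi(\delta h)\hat f_0(-ht,h)$. Since $\hat\psi(0)=0$, we have
$|\hat\psi(\delta h)|^2/|h|\ll\delta$. Plancherel's theorem and the substitution
$t\mapsto-ht$ give
\[
\iint_{\R^2}|\Phi|^2\,dt\,ds\ll\delta L^{-2}\|f_0\|_2^2 .
\]
The same bound holds for
$(\frac\delta L\partial_t)^i(\delta\partial_s)^j\Phi$ with $i,j\le1$. Indeed,
this function is obtained by replacing $f_0$ with $(u/L)^if_0$ and $\psi$ with
$\psi^{(i+j)}$.

Tile $[-1,1]\times[0,L]$ by rectangles with sides $\delta/L$ and $\delta$. By
the fundamental theorem of calculus, the supremum of $|\Phi|^2$ on a rectangle
is at most a constant times the sum of the mean squares of these four functions
on it. Summing over the rectangles,
\[
\sum_I\Phi_I^2\ll\frac L{\delta^2}\cdot\frac\delta{L^2}\,\|f_0\|_2^2 .
\]
The implied constants depend only on $\psi$, and
$\E\|f_0\|_2^2\le6K_0\delta L^2$.
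\end{proof}

Although $\Phi$ depends on about $L$ points, its large values can be located
from far fewer.

\begin{lem}\label{lem:containers}
There is a deterministic family $\mathcal U_L$ of $e^{o(L)}$ sets of cells such
that, with probability tending to one, some $U\in\mathcal U_L$ satisfies
\begin{equation}\label{eq:container}
\{I:\ \Phi_I\ge b/4\}\subseteq U\subseteq\{I:\ \Phi_I\ge b/8\}.
\end{equation}
\end{lem}

\begin{proof}
Here implied constants may depend on everything except $L$. Let $k$ be as in
\eqref{eq:poly}, and put $\sigma=1/(16k)$ and $\tau=L^{-2\sigma}$. Choose
$W\ge1$ and a compact open $K_f\subset\A_f$ such that each $\phi_j$ is supported
where all its arguments satisfy $|y_\infty|\le W$ and $y_f\in K_f$. For large
$L$, the function $f|_{\mathcal B}$ depends only on the set $V$ of points of
$\eta_*$ with $|y_\infty|\le5L$ and $y_f\in K_f$.

With probability tending to one we have $|V|\le L^{1+\sigma}$ and
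\begin{equation}\label{eq:sparse}
\#\{(t,y)\in V:\ |y_\infty+ut-v|\le W+1\}\le L^\sigma
\qquad\text{for all }(u,v)\in\mathcal B .
\end{equation}
The first bound is Markov's inequality. For the second, it suffices to consider
the $O(L^2)$ integer points $(u,v)$ near $\mathcal B$, with $W+3$ in place of
$W+1$. By invariance the corresponding counts have uniformly bounded moments of
every order, so a union bound applies. Fix a configuration satisfying both
bounds.

Retain each point of $V$ independently with probability $\tau$. Define
$\tilde f$ and $\tilde\Phi$ from the retained points as in \eqref{eq:Phi}, with
$\tau^{-j}\phi_j$ in place of $\phi_j$. The mean of $\tilde\Phi$ over the
sample is $\Phi$. By \eqref{eq:sparse}, on $\mathcal B$ we have
\[
|f|,\ |\tilde f|\ll\tau^{-k}L^{k\sigma}=L^{3/16}.
\]

Let $t\in T$ and $s\in[0,L]$. A point $(t',y')\in V$ affects the integrand of
$\tilde\Phi(t,s)$ only when $|y'_\infty-s+u(t'-t)|\le W+1$. Since
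$|t'-t|\ge\rho$, this confines $u$ to an interval of length $O(1)$. So adding or
removing one point changes $\tilde\Phi(t,s)$ by $O(L^{-13/16})$. The sum of the
squares of these bounds is
\[
\ll L^{1+\sigma-13/8}\le L^{-1/2}.
\]
By the bounded differences inequality \cite{McD}, the event
$|\tilde\Phi(t,s)-\Phi(t,s)|\ge b/32$ has probability at most
$2\exp(-c'L^{1/2})$ for some $c'>0$.

Both functions are $O(L^2)$-Lipschitz, so we can take a union bound over an
$L^{-3}$-net of $T\times[0,L]$. With probability at least $1/2$ the sample has
at most $2L^{1-\sigma}$ points. Hence some sample of at most this size satisfies
\[
|\tilde\Phi-\Phi|\le b/32+o(1)\qquad\text{on }T\times[0,L].
\]

Round the coordinates $t'$ and $y'_\infty$ of the sample points to multiples of
$L^{-3}$, and record $y'_f$ only modulo $M\Zh$. By \eqref{eq:sparse} this
changes $\tilde\Phi$ by $O(L^{-2+3/16})$. The error is then at most $b/16$. Let
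$U$ be the set of cells $I$ for which the rounded function satisfies
$\sup_{T\times I}|\tilde\Phi|\ge3b/16$. Then \eqref{eq:container} holds. The set
$U$ is determined by the rounded sample and the colours of the $m$ intervals, so
it has at most $\exp(O(L^{1-\sigma}\log L))$ possible values.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Let $U$ be the first member of $\mathcal U_L$ satisfying \eqref{eq:container}.
If there is none, let $U$ be the set of all cells. Write $\xi'(U)$ for the
number of points of $\xi'$ in the cells of $U$.

We have $\E\,\xi'([0,L))\le L$, so the cells outside $U$ contribute at most
$bL/4$ to the first sum in Lemma~\ref{lem:bessel}. By the Cauchy--Schwarz
inequality,
\[
\E\sum_{I\in U}\xi'(I)^2\ge\beta L,\qquad\beta:=\frac{b^2}{16K_1}.
\]
By Lemma~\ref{lem:basic}, $\E\sum_I\xi'(I)(\xi'(I)-1)\le\delta L/|E|$. So if
$\delta\le\beta|E|/4$, then
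\begin{equation}\label{eq:lower}
\E\,\xi'(U)\ge\tfrac34\beta L .
\end{equation}

Lemma~\ref{lem:basic} also gives $\E\,\xi'([0,L))^2\le2L^2/|E|$. Thus an event
of probability $p$ contributes at most $L\sqrt{2p/|E|}$ to $\E\,\xi'(U)$. By
Lemmas~\ref{lem:bessel} and~\ref{lem:containers}, for any $B>0$,
\[
\Prob\bigl(U\notin\mathcal U_L\ \text{or}\ |U|>BL\bigr)
\le\frac{64K_1}{b^2B}+o(1).
\]
Choose $B$, independently of $\delta$, so that this event contributes at most
$\beta L/4$ for large $L$.

Put $\epsilon=(2e(1+4B/\beta))^{-1}$. This does not depend on $\delta$, so we
may assume that $\delta$ was chosen small enough for the non-concentration bound
to hold with this $\epsilon$. Let $\ell=\lceil\beta L/4\rceil$, and let $U_0$ be
a fixed set of at most $BL$ cells. If $\xi'(U_0)\ge\ell$, then $\xi'$ realizes
some multiset of $\ell$ cells from $U_0$. Hence, for large $L$,
\[
\Prob(\xi'(U_0)\ge\ell)\le\binom{|U_0|+\ell}{\ell}\epsilon^\ell\le2^{-\ell}.
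\]
Since $|\mathcal U_L|=e^{o(L)}$, with probability tending to one no such
$U_0\in\mathcal U_L$ contains $\ell$ points. Altogether
\[
\E\,\xi'(U)\le\tfrac12\beta L+o(L),
\]
which contradicts \eqref{eq:lower}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:union}}
\label{sec:proof}

\subsection{The Poisson limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Poisson process of intensity one realizes $k$ intervals of length $\delta$
with probability at most $\delta^k$. So (i) implies (ii).

Assume (ii), and identify $E$ with its preimage in $\Sol$. Let $(\alpha,\Xi)$ be
a limit as in Section~\ref{sec:dilation}. The law of $\alpha$ is the same for
every $N$, and $\mathbf 1_E$ can be approximated in $L^1$ by continuous
functions. So the conditional laws given $\alpha\in E$ also converge. Realizing
a tuple of open intervals is an open condition. Hence $\bar\Xi$ is
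non-concentrated given $\alpha\in E$, the factor $1/|E|$ being absorbed for
large $k$.

Taking $I_1=\dots=I_k$ shows that the number of points in a short interval has
an exponential tail. So $\bar\Xi([0,1])$ has a finite exponential moment given
$\alpha\in E$. By Proposition~\ref{prop:count} with $\Xi'=\Xi$, there are no
rigid points when $\alpha\in E$. By Proposition~\ref{prop:structure}(c) there
are none at all, and by part (b) the process $\bar\Xi$ is Poisson of intensity
one. This holds for every limit, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:union}]
Suppose that $(A_N)$ is Poissonian. A positive proportion of the slopes $a/M_N$
cannot concentrate at a point. It follows that $\max_{a\in A_N^i}|a|\gg M_N$ and
that $(A_N^i)$ is spread. After rescaling by a bounded factor, $\xi_{A_N^i}$ is
a subset of $\xi_{A_N}$. So $(A_N^i)$ inherits condition (ii), and it is
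Poissonian by Theorem~\ref{thm:main}.

Conversely, suppose that every $(A_N^i)$ is Poissonian. Let
$\Xi_N^i\subseteq\Xi_N$ be the points coming from $A_N^i$. Pass to a
subsequence along which the ratios $|A_N^i|/|A_N|$ converge and
$(\alpha,\Xi_N,\Xi_N^1,\dots,\Xi_N^r)$ converges in law. The proof of
Lemma~\ref{lem:basic} shows that the joint limit is invariant under all
$S_{u,v}$. Also $\Xi=\Xi^1\cup\dots\cup\Xi^r$.

Each shadow $\overline{\Xi^i}$ is a homogeneous Poisson process, and so is
non-concentrated. By H\"older's inequality $\bar\Xi([0,1])$ has a finite
exponential moment. Proposition~\ref{prop:count}, with $E=\Sol$ and
$\Xi'=\Xi^i$, shows that no $\Xi^i$ contains a rigid point. We conclude by
Proposition~\ref{prop:structure}(b).
\end{proof}

\subsection{Spacings}

\begin{lem}\label{lem:gaps}
If the sets $A_N=\{a_1,\dots,a_N\}$ are Poissonian, then \eqref{eq:gaps} holds
in measure.
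\end{lem}

\begin{proof}
The measure of the set of $x$ for which $\xi_{A_N}(\alpha,x)$ misses $[0,s]$ is
\[
V_N(\alpha,s)=\frac1N\sum_{n\le N}\max(\delta_n^N-s,0).
\]
For any $H>0$, it is also the mean over $x$ of
\[
W_H(\xi):=\frac1H\operatorname{meas}\{0\le v\le H:\ \xi([v,v+s])=0\},
\qquad\xi=\xi_{A_N}(\alpha,x).
\]
Hence $\limsup_N\int|V_N(\alpha,s)-e^{-s}|\,d\alpha$ is at most the expectation
of $|W_H-e^{-s}|$ for the Poisson process. This tends to zero as $H\to\infty$.
So $V_N(\cdot,s)\to e^{-s}$ in measure for each $s$. The function
$V_N(\alpha,\cdot)$ is convex, and the left side of \eqref{eq:gaps} is minus its
right derivative. Bounding this derivative between difference quotients gives
the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RS}]
Pass to a set $E$ of positive measure on which the same $C$ and $\gamma$ work.
Let $I_1,\dots,I_k$ have length $\delta\le1/2$, and put
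$Q=\prod_{j<k}(I_j-I_{j+1})$, a cube of side $2\delta$. For large $N$, the set
of $x$ for which $\xi_{A_N}(\alpha,x)$ realizes $(I_1,\dots,I_k)$ has measure at
most
\[
\min\bigl(1,\ \delta R_k(\mathbf 1_Q,(\alpha n^d),N)\bigr).
\]
By the reverse Fatou lemma, the limit superior in (ii) is at most
$(C(2\delta)^\gamma)^{k-1}$. Now apply Theorem~\ref{thm:main} and
Lemma~\ref{lem:gaps}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Let $g$ be a positive integer all of whose prime factors divide $q$. Let
$r,r'\ge1$ satisfy $rr'\equiv1\bmod q$, and let $s>0$. Consider the piece
\[
\{(gn)^d:\ n\equiv r\bmod q,\ \ sN<n\le(1+\theta/2)sN\}.
\]
Multiplying it by $(r'/g)^d$ gives, for large $N$, a subset of positive
proportion of $B_{\lfloor r'sN\rfloor}$. Two sets of integers that are rational
multiples of one another give the same law of $\xi$. The sets $B_N$ are spread,
so by Theorem~\ref{thm:union} the piece is Poissonian, and so is any subset of
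it of positive proportion.

For every $\epsilon>0$, finitely many such subsets lie in $\{n^d:n\le N\}$ and
cover all but $\epsilon N$ of its elements. Their union is Poissonian by
Theorem~\ref{thm:union}. The remaining elements contribute a point to a given
bounded interval with probability $O(\epsilon)$, and they change the
normalization by a factor $1+O(\epsilon)$. Letting $\epsilon\to0$ completes the
proof.
\end{proof}

\end{document}
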